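\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\les}{\preccurlyeq}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\cost}{cost}

\title{On the superposition of order-preserving functions:\\
the monotone version of Hilbert's thirteenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every $n\geq2$, some smooth order-preserving function on $[0,1]^{n+1}$ is not a superposition of order-preserving functions of $n$ variables, even if these may be discontinuous and take values in arbitrary chains. For $n=2$ this gives a negative answer to the monotone version of Hilbert's thirteenth problem, raised by Filmus, Hrube\v{s} and Lauria. Moreover, (i) on $\R^{n+1}$ the counterexample can be chosen entire, (ii) a generic continuous order-preserving function is a counterexample on every open box, and (iii) in $n+2$ variables no bound on the size of a superposition suffices even for approximation with error less than $\frac12$. These results follow from a finite one: if one of the variables takes $N$ values, then the number of operations needed in the worst case is at least of order $\log\log N$. A number of order $\log N$ always suffices.
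\end{abstract}

\section*{Introduction}

In 1957, V.\ I.\ Arnold and A.\ N.\ Kolmogorov settled the continuous form of Hilbert's thirteenth problem: every continuous function on $[0,1]^k$ is a superposition of continuous functions of at most two variables \cite{Arn57,Kol57}. The corresponding statement for arbitrary functions had been proved by W.\ Sierpi\'nski \cite{Sie45}. For continuously differentiable functions it is false, by a theorem of A.\ G.\ Vitushkin \cite{Vit54}.

One may ask what happens when the functions are required to preserve the order. Superpositions of order-preserving real functions are the \emph{monotone real circuits}, which P.\ Pudl\'ak used to prove lower bounds for cutting planes proofs \cite{Pud97}. In their study of semantic cutting planes, Y.\ Filmus, P.\ Hrube\v{s} and M.\ Lauria raised the following problem \cite{FHL16}.
\begin{quote}
Is every order-preserving real function of several variables a superposition of order-preserving functions of at most two variables?
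\end{quote}
A partial solution was given by Hrube\v{s} and Pudl\'ak \cite{HP18}: a monotone real circuit of size $s$ and fan-in $k$ for a Boolean function of $r$ variables can be replaced by one of size $O(sr^{k-2})$ and fan-in $2$. The factor $r^{k-2}$ grows with the domain, so this does not decide the problem.

The question is also natural in duality theory. M.\ Abbadini proved that the category of compact ordered spaces is dually equivalent to a variety whose operations are the continuous order-preserving functions from powers of $[0,1]$ to $[0,1]$. He also showed that all of these are generated by finitely many operations of arity at most two, together with one operation of countably infinite arity \cite[Chapters 2 and 7]{Abb}. Whether the finitary ones can be generated in bounded arity is not considered there.

Our aim is to show that the answer is negative, and that it remains so when `two' is replaced by any $n\geq2$.

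In Section~\ref{s:preorders} we translate superpositions into sequences of total preorders, and define the \emph{cost} of a preorder. In Section~\ref{s:grids} we show that an order-preserving function on a large grid is governed by a single coordinate on some subgrid. Section~\ref{s:main} contains the main construction. We take many copies of a finite configuration, so arranged that the first operation of any superposition is useless on one of them. Each repetition of this step raises the cost by one (Theorem~\ref{t:main}). In Section~\ref{s:negative} we deduce the solution of the problem (Theorem~\ref{t:smooth}) and its refinements. In Section~\ref{s:number} we estimate the number of operations needed on finite domains (Theorem~\ref{t:bounds}).

It remains to say what is borrowed and what is new. We use a device from \cite[Sections 2.4--2.6]{Abb} and \cite{AR20}. There, a map is replaced by the preorder that it induces on its domain, so that factorisations become inclusions. A related translation of monotone real circuits into communication protocols appears in \cite{HP18}. Removing one operation at a time by restricting the domain is the classical method of gate elimination \cite{Sch74}. Lemma~\ref{l:ramsey} is a variant of the lexicographic Ramsey theorem of P.\ C.\ Fishburn and R.\ L.\ Graham \cite{FG93} (see also \cite{BST23}); we prove it because we need ties and a bound on one side. The upper bound in Theorem~\ref{t:bounds} is essentially that of \cite{HP18}. To our knowledge, the construction of Section~\ref{s:main} and the resulting lower bounds are new.

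\setcounter{section}{-1}
\section{Background}

\emph{Throughout, $n\geq2$ is a fixed integer.} We write $[m]$ for $\{1,\dots,m\}$.

A \emph{chain} is a totally ordered set. Products of chains, and their subsets, carry the product order. Two subsets of such a product are \emph{incomparable} if no point of one is comparable with a point of the other. A \emph{grid} is a product of finitely many non-empty finite chains, called its \emph{sides}. A \emph{subgrid} is a product of non-empty subsets of the sides.

A map $e$ between subsets of products of $k$ chains is an \emph{embedding} if
\[
p_i<q_i \iff e(p)_i<e(q)_i
\]
for all $p$, $q$ and all $i\in[k]$. Its image is a \emph{copy} of its domain.

\begin{definition}\label{d:superposition}
Let $D$ be a subset of a product of $k$ chains. An \emph{$n$-ary superposition of size $s$} on $D$ is a sequence $g_1,\dots,g_s$ of functions from $D$ to chains such that each $g_t$ has the form $h\circ\langle u_1,\dots,u_n\rangle$, where
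\begin{enumerate}
\item each $u_j$ is a coordinate projection or one of $g_1,\dots,g_{t-1}$, and
\item $h$ is an order-preserving function on the image of $\langle u_1,\dots,u_n\rangle$.
\end{enumerate}
We also say that the function $g_s$ is an $n$-ary superposition of size $s$.
\end{definition}

The $u_j$ may repeat and $h$ may be constant, so operations of arity less than $n$ are included. We assume no regularity of $h$, and the intermediate chains need not embed in $\R$. Our negative results therefore apply to all the stricter notions of superposition.

\section{Superpositions as sequences of preorders}\label{s:preorders}

\begin{notation}
For a function $g$ from a set $D$ to a chain, we let $\les_g$ be the total preorder on $D$ given by $p\les_g q\iff g(p)\leq g(q)$.
\end{notation}

The next lemma is the discrete form of the factorisation criterion in \cite[Section 2.4]{Abb}.

\begin{lemma}\label{l:factor}
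Let $g,u_1,\dots,u_n$ be functions from $D$ to chains. Then $g=h\circ\langle u_1,\dots,u_n\rangle$ for some order-preserving $h$ on the image of $\langle u_1,\dots,u_n\rangle$ if, and only if,
\[
{\les_{u_1}}\cap\dots\cap{\les_{u_n}}\subseteq{\les_g}.
\]
\end{lemma}
\begin{proof}
The inclusion says exactly that $(u_1(p),\dots,u_n(p))\mapsto g(p)$ is well defined and order-preserving.
\end{proof}

In the rest of this section, $D$ is a subset of a product of $k$ chains.

\begin{definition}
Let $\emptyset\neq I\subseteq[k]$. A total preorder $\les$ on $D$ has \emph{type $I$} if
\[
(p_i<q_i\text{ for all }i\in I)\ \Longrightarrow\ p\les q.
\]
We write `type $i$' for `type $\{i\}$', and we call $\les$ \emph{elementary} if it has type $i$ for some $i$. The same words apply to a function $g$ when they apply to $\les_g$.
\end{definition}

Projections and constant functions are elementary. A preorder of type $I$ has type $I'$ for every $I'\supseteq I$. Note that type $i$ imposes nothing on points with equal $i$-th coordinates.

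\begin{definition}
A \emph{derivation} of length $s$ on $D$ is a sequence $\les_1,\dots,\les_s$ of total preorders on $D$ in which each term contains an intersection of $n$ total preorders, each of which is elementary or an earlier term.

The \emph{cost} of a total preorder is $0$ if it is elementary. Otherwise, it is the least length of a derivation ending with it, and $\infty$ if there is no such derivation. We write $\cost(g)$ for $\cost(\les_g)$.
\end{definition}

\begin{lemma}\label{l:cost}
The following statements hold.
\begin{enumerate}
\item\label{i:size} If $g$ is an $n$-ary superposition of size $s$, then $\cost(g)\leq s$.
\item\label{i:larger} If ${\les}\subseteq{\les'}$ are total preorders, then $\cost(\les')\leq\cost(\les)$.
\item\label{i:pullback} Let $D'$ be a subset of a product of $k'\geq k$ chains, and let $e\colon D'\to D$ be such that $p_i<q_i$ implies $e(p)_i<e(q)_i$ for all $i\in[k]$. Then pulling back a total preorder along $e$ does not increase its cost.
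\end{enumerate}
\end{lemma}
\begin{proof}
Item~\ref{i:size} follows from Lemma~\ref{l:factor}. For item~\ref{i:larger}, if $\les$ is elementary then so is $\les'$; otherwise, replace the last term of a derivation of $\les$ with $\les'$. For item~\ref{i:pullback}, pulling back along $e$ preserves totality, inclusions, intersections and type $i$.
\end{proof}

\begin{lemma}\label{l:eliminate}
Let $k\geq n$, and let $\les$ be a total preorder on $D$ of cost $s$, with $1\leq s<\infty$. There are an $n$-element set $I\subseteq[k]$ and a total preorder $\les_1$ on $D$ of type $I$ with the following property. If $\les_1$ is elementary on a subset $D'$ of $D$, then the restriction of $\les$ to $D'$ has cost at most $s-1$.
\end{lemma}
\begin{proof}
Take a derivation $\les_1,\dots,\les_s$ ending with $\les$. Its first term contains an intersection of preorders of types $i_1,\dots,i_n$. Hence it has type $I$ for any $n$-element set $I\supseteq\{i_1,\dots,i_n\}$. Suppose that $\les_1$ is elementary on $D'$. If $s=1$, we are done. If $s>1$, the restrictions of $\les_2,\dots,\les_s$ to $D'$ form a derivation.
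\end{proof}

\section{Order-preserving functions on grids}\label{s:grids}

\begin{lemma}\label{l:ramsey}
Let $d\geq2$ and $N,m\geq1$. There is $M$ such that every order-preserving function $h$ from $[(d-1)N^2]\times[M]^{d-1}$ to a chain is elementary on some subgrid whose first side has $N$ elements and whose other sides have $m$ elements.
\end{lemma}
\begin{proof}
Consider the following statement.
\begin{quote}
$(R_d)$ For every $m$ there is $M$ such that every order-preserving function from $[M]^d$ to a chain is elementary on a subgrid with all sides of size $m$.
\end{quote}
The statement $(R_1)$ holds with $M=m$, and for $d\geq2$ the statement $(R_d)$ follows from the lemma for $d$. By induction, it is enough to deduce the lemma for $d$ from $(R_{d-1})$.

Apply $(R_{d-1})$ successively to the functions $h(x,-)$, for $x\in[(d-1)N^2]$, each time passing to a smaller subgrid. If $M$ is large enough, we obtain a subgrid $G$ of $[M]^{d-1}$, with all sides of size $Nm(m+1)$, on which every $h(x,-)$ is elementary. For some $l\in\{2,\dots,d\}$, there are $N^2$ values of $x$ such that $h(x,-)$ has type $l$ on $G$. We discard the other values of $x$, and we shrink all the sides of $G$ except the $l$-th to size $m$.

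Split the remaining values of $x$ into consecutive sets $X_1<\dots<X_N$ of size $N$, and put $\alpha_r=\min X_r$ and $\beta_r=\max X_r$. Split the $l$-th side of $G$ as
\[
\{t_1\}<W_1<\{t_2\}<W_2<\dots<\{t_{Nm}\}<W_{Nm},\qquad |W_j|=m.
\]
Let $G_j=\{a\in G\mid a_l\in W_j\}$, and let $u_j$ and $v_j$ be the least and the greatest element of $G_j$. We have two cases.

\emph{Case 1: for some $j$, we have $h(\alpha_r,v_j)\leq h(\beta_r,u_j)$ for all $r$.} For $r<r'$ and $a,b\in G_j$ we get
\[
h(\alpha_r,a)\leq h(\alpha_r,v_j)\leq h(\beta_r,u_j)\leq h(\alpha_{r'},b).
\]
So $h$ has type $1$ on $\{\alpha_1,\dots,\alpha_N\}\times G_j$.

\emph{Case 2: for every $j$ there is $r$ with $h(\beta_r,u_j)<h(\alpha_r,v_j)$.} As there are $Nm$ indices $j$, a single $r$ serves for all $j$ in some $m$-element set $S$. Let $x,x'\in X_r$, and let $a,b\in G$ satisfy $a_l=t_j$ and $b_l=t_{j'}$, where $j<j'$ are in $S$. Then
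\[
h(x,a)\leq h(\beta_r,a)\leq h(\beta_r,u_j)<h(\alpha_r,v_j)\leq h(\alpha_r,b)\leq h(x',b).
\]
The second and the fourth inequalities hold because $h(\beta_r,-)$ and $h(\alpha_r,-)$ have type $l$ and $\{t_j\}<W_j<\{t_{j'}\}$. So $h$ has type $l$ on the subgrid $X_r\times\{a\in G\mid a_l=t_j\text{ for some }j\in S\}$.
\end{proof}

We next transfer this to preorders of type $I$ on finite subsets of $\R^{n+2}$.

\begin{notation}\label{n:Z}
Fix $N,m\geq1$ and an $n$-element set $I\subseteq[n+2]$. Put $m_1=N$, and $m_l=m$ for $l>1$. By Lemma~\ref{l:ramsey}, there are numbers $M_l$, for $l\in I$, such that every order-preserving function from $\prod_{l\in I}[M_l]$ to a chain is elementary on a subgrid whose $l$-th side has $2m_l$ elements. If $1\in I$, we can and do take
\[
M_1=4(n-1)N^2.
\]
Let $\mathcal A$ be the finite set of all subgrids of $\prod_{l\in I}[M_l]$ with sides of these sizes. For $A\in\mathcal A$, we list its $l$-th side as $a_l(1)<\dots<a_l(2m_l)$.

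For $i\in I$ and $A\in\mathcal A$, let $Z(i,A)$ be the set of points $p\in\R^{n+2}$ such that
\[
p_i\in\{a_i(2),a_i(4),\dots,a_i(2m_i)\}
\quad\text{and}\quad
a_l(1)<p_l\leq a_l(2m_l)\ \text{ for all }l\in I\setminus\{i\}.
\]
\end{notation}

\begin{lemma}\label{l:Z}
Let $\les$ be a total preorder of type $I$ on a finite set $D\subseteq\R^{n+2}$. There are $i\in I$ and $A\in\mathcal A$ such that $\les$ has type $i$ on $D\cap Z(i,A)$.
\end{lemma}
\begin{proof}
Write ${\les}={\les_g}$ with $g\colon D\to\N$. Define an order-preserving function $h$ on $\prod_{l\in I}[M_l]$ by
\[
h(a)=\max\bigl(\{0\}\cup\{g(p)\mid p\in D,\ p_l\leq a_l\text{ for all }l\in I\}\bigr).
\]
If $p_l\leq a_l$ for all $l\in I$, then $g(p)\leq h(a)$. If $b_l<q_l$ for all $l\in I$, then $h(b)\leq g(q)$, because $g$ has type $I$.

Choose $i$ and $A$ such that $h$ has type $i$ on $A$. Let $p,q\in D\cap Z(i,A)$ with $p_i<q_i$, say $p_i=a_i(2t)$ and $q_i=a_i(2t')$ with $t<t'$. Define $a,b\in A$ by
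\[
a_i=a_i(2t),\quad b_i=a_i(2t'-1),\qquad
a_l=a_l(2m_l),\quad b_l=a_l(1)\quad(l\in I\setminus\{i\}).
\]
Since $2t<2t'-1$, we have $g(p)\leq h(a)\leq h(b)\leq g(q)$.
\end{proof}

\section{Main result: the cost is unbounded}\label{s:main}

\begin{definition}
A \emph{configuration} is a pair $\Pi=(U,V)$ of non-empty finite subsets of $\R^{n+2}$ such that $u\leq v$ holds for no $u\in U$ and $v\in V$. Its \emph{points} are the elements of $U\cup V$, and its \emph{width} is the number of distinct first coordinates of its points.

A total preorder $\les$ on $U\cup V$ \emph{separates} $\Pi$ if $u\les v$ holds for no $u\in U$ and $v\in V$. The \emph{cost} of $\Pi$ is the least cost of a total preorder that separates it.
\end{definition}

A \emph{copy} of $\Pi$ is a pair $(e[U],e[V])$, with $e$ an embedding. Unions and inclusions of configurations are meant componentwise. A finite union of pairwise incomparable configurations is a configuration. By Lemma~\ref{l:cost}(\ref{i:pullback}), a configuration costs at least as much as any configuration of which it contains a copy.

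\begin{lemma}\label{l:base}
There is a configuration of width $3$ and of cost at least $1$.
\end{lemma}
\begin{proof}
Take $U=\{(2,2,\dots,2)\}$ and $V=\{(3,1,\dots,1),(1,3,\dots,3)\}$. For every $i$, the point $u$ of $U$ satisfies $u_i<v_i$ for some $v\in V$. So no preorder of type $i$ separates $(U,V)$.
\end{proof}

\begin{lemma}\label{l:copies}
Let $\Pi$ be a configuration of width at most $N$, and let $I\subseteq[n+2]$ have $n$ elements. There is a configuration $\Pi_I$ with the following properties.
\begin{enumerate}
\item The first coordinates of its points belong to $[4(n-1)N^2]$.
\item Every total preorder of type $I$ on $\Pi_I$ is elementary on some copy of $\Pi$ contained in $\Pi_I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Replacing $\Pi$ with a copy, we may assume that its points lie in $[N]\times[m]^{n+1}$ for some $m$. We use Notation~\ref{n:Z}. For each pair $(i,A)\in I\times\mathcal A$ we shall define an embedding $p\mapsto p'$ of $\Pi$ into $Z(i,A)$. The copies will be pairwise incomparable, and their first coordinates will lie in $[4(n-1)N^2]$. Their union is then the required $\Pi_I$, by Lemma~\ref{l:Z}.

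\emph{Case 1: $1\in I$.} Let $c$ and $d$ be the two indices outside $I$. Number the pairs $(i,A)$ in any way. For the pair with number $b$, set
\[
p'_l=a_l(2p_l)\quad(l\in I),\qquad p'_c=p_c+bm,\qquad p'_d=p_d-bm.
\]
This is an embedding into $Z(i,A)$, and $p'_1\in[M_1]=[4(n-1)N^2]$. If $b<b'$, then every point of copy $b$ has a smaller $c$-th coordinate and a larger $d$-th coordinate than every point of copy $b'$. So the copies are incomparable.

\emph{Case 2: $1\notin I$.} Let $1$ and $d$ be the two indices outside $I$. For $i\in I$, let $\nu(i)\in[n]$ be the position of $i$ in $I$, and choose $j(i)\in I\setminus\{i\}$; here we use $n\geq2$. For each fixed $i$, choose pairwise disjoint non-empty open intervals
\[
J_{i,A}\subseteq\bigl(a_{j(i)}(1),\,a_{j(i)}(2)\bigr)\qquad(A\in\mathcal A),
\]
and strictly increasing maps $\iota_{i,A}\colon[m]\to J_{i,A}$. Number the pairs $(i,A)$ by increasing $i$ and, for equal $i$, by the left-to-right order of the intervals $J_{i,A}$. For the pair $(i,A)$ with number $b$, set
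\begin{align*}
p'_1&=p_1+(\nu(i)-1)N, & p'_{j(i)}&=\iota_{i,A}(p_{j(i)}),\\
p'_d&=p_d-bm, & p'_l&=a_l(2p_l)\quad(l\in I\setminus\{j(i)\}).
\end{align*}
This is an embedding into $Z(i,A)$, and $p'_1\in[nN]\subseteq[4(n-1)N^2]$.

Let $b<b'$. Every point of copy $b$ has a larger $d$-th coordinate than every point of copy $b'$. It has a smaller first coordinate if the two pairs have different indices $i$, and a smaller $j(i)$-th coordinate if they have the same index $i$. So, again, the copies are incomparable.
\end{proof}

\begin{proposition}\label{p:step}
Let $\Pi$ be a configuration of width at most $N$ and of cost at least $s\geq1$. There is a configuration of width at most $4(n-1)N^2$ and of cost at least $s+1$.
\end{proposition}
\begin{proof}
For each $n$-element set $I\subseteq[n+2]$, take $\Pi_I$ as in Lemma~\ref{l:copies}. Translate these configurations by suitable multiples of $(0,1,-1,0,\dots,0)$, so that they become pairwise incomparable. This does not affect the two properties in the lemma. Let $\Pi'$ be their union. Its width is at most $4(n-1)N^2$.

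Let $\les$ be a total preorder of finite cost $r$ that separates $\Pi'$. Since $\Pi'$ contains a copy of $\Pi$, we have $r\geq s\geq1$. Take $I$ and $\les_1$ as in Lemma~\ref{l:eliminate}. The restriction of $\les_1$ to $\Pi_I$ has type $I$, so it is elementary on a copy of $\Pi$. The restriction of $\les$ to this copy separates it, and has cost at most $r-1$. Hence $r-1\geq s$.
\end{proof}

\begin{theorem}\label{t:main}
For every $s\geq0$ there is a configuration $\Pi_s$ of width at most $(12n)^{2^s}$ and of cost greater than $s$.
\end{theorem}
\begin{proof}
Put $N_0=3$ and $N_{s+1}=4(n-1)N_s^2$. By Lemma~\ref{l:base} and Proposition~\ref{p:step}, there is a configuration of width at most $N_s$ and cost at least $s+1$. By induction, $4(n-1)N_s=(12(n-1))^{2^s}$.
\end{proof}

By passing to functions with many values, we save one variable.

\begin{corollary}\label{c:F}
For every $s\geq1$ there are a grid $\Gamma_s=[N]\times[m]^n$, with $N\leq(12n)^{2^s}$, and an order-preserving function $F_s\colon\Gamma_s\to\{0,\dots,m\}$ of cost at least $s$.
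\end{corollary}
\begin{proof}
We may assume that $\Pi_s=(U,V)$ lies in $\Gamma_s\times[m]$, for such a grid $\Gamma_s$. Let $\chi$ be the characteristic function of the up-closure of $U$ in $\Gamma_s\times[m]$. Then $\les_\chi$ separates $\Pi_s$, so $\cost(\chi)>s$.

Put $F_s(x)=\sum_{w=1}^m\chi(x,w)$. This function is order-preserving, and $\chi(x,w)=1$ if, and only if, $F_s(x)+w>m$. Hence $\les_\chi$ contains the intersection of two preorders: the pullback of $\les_{F_s}$ along $(x,w)\mapsto x$, and the elementary preorder induced by $w$. By Lemma~\ref{l:cost}(\ref{i:pullback}), we have $\cost(\chi)\leq\cost(F_s)+1$.
\end{proof}

\section{Negative superposition results}\label{s:negative}

We say that a function $f$ \emph{contains} $F_s$ if there is an embedding $e$ of $\Gamma_s$ into the domain of $f$ such that $F_s(a)<F_s(b)$ implies $f(e(a))<f(e(b))$.

\begin{lemma}\label{l:contains}
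A function that contains $F_s$ for every $s\geq1$ is not an $n$-ary superposition.
\end{lemma}
\begin{proof}
If $f$ contains $F_s$ via $e$, then ${\les_{f\circ e}}\subseteq{\les_{F_s}}$. By Lemma~\ref{l:cost}, we have $\cost(f)\geq\cost(f\circ e)\geq\cost(F_s)\geq s$. So $\cost(f)=\infty$, and Lemma~\ref{l:cost}(\ref{i:size}) applies.
\end{proof}

\subsection{Smooth and entire counterexamples}

\begin{notation}\label{n:P}
Let $\Gamma=[m_1]\times\dots\times[m_k]$, and let $F\colon\Gamma\to\N$ be order-preserving and non-constant. We define a polynomial in variables $T_{i,t}$, for $i\in[k]$ and $t\in[m_i]$, by
\[
P_F=\sum_{r=1}^{\max F}\Bigl(1-\prod_{p\in\Gamma,\ F(p)\geq r}\Bigl(1-\prod_{i=1}^kT_{i,p_i}\Bigr)\Bigr).
\]
When the variables range over $[0,1]$, the polynomial $P_F$ is order-preserving, with values in $[0,\max F]$. It vanishes at the origin.

Given $q\in\Gamma$, put $T_{i,t}=1$ for $t\leq q_i$ and $T_{i,t}=0$ otherwise. Then the $r$-th summand is $1$ if $F(q)\geq r$, and $0$ otherwise. So $P_F$ takes the value $F(q)$ at this point.
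\end{notation}

\begin{lemma}\label{l:interpolate}
Let $F$ be as in Notation~\ref{n:P}, and let $a,b\in[0,1]^k$ satisfy $a_i<b_i$ for all $i$. There are a $C^\infty$ order-preserving function $\varphi\colon[0,1]^k\to[0,1]$ and an embedding $e\colon\Gamma\to\prod_i[a_i,b_i]$ such that $\varphi\circ e=F/\max F$, $\varphi(x)=0$ for $x\leq a$, and $\varphi(x)=1$ for $x\geq b$.
\end{lemma}
\begin{proof}
Choose $a_i=e_i(0)<e_i(1)<\dots<e_i(m_i)=b_i$, and let $e$ be the product of the maps $e_i$. Let $\theta_{i,t}\colon\R\to[0,1]$ be smooth and order-preserving, equal to $0$ up to $e_i(t-1)$ and to $1$ from $e_i(t)$ onwards. Substitute $\theta_{i,t}(x_i)$ for $T_{i,t}$ in $P_F/\max F$.
\end{proof}

\begin{theorem}[Monotone version of Hilbert's thirteenth problem]\label{t:smooth}
For every $n\geq2$, the following functions exist.
\begin{enumerate}
\item A $C^\infty$ order-preserving function $[0,1]^{n+1}\to[0,1]$ that is not an $n$-ary superposition.
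\item A function $\R^{n+1}\to\R$ that extends to an entire function, has strictly positive first partial derivatives, and is not an $n$-ary superposition.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{l:contains}, it is enough to find such functions containing every $F_s$. Each $F_s$ is non-constant, because its cost is positive.

1. For $s\geq1$, let $\varphi_s$ be given by Lemma~\ref{l:interpolate} for $F_s$ and the cube $Q_s=[2^{-2s-1},2^{-2s}]^{n+1}$. Choose $c_s>0$ with $c_s\|\varphi_s\|_{C^s}\leq2^{-s}$. Then $f=\sum_sc_s\varphi_s$ is smooth and order-preserving, with values in $[0,1]$. For $t\neq s$, the function $\varphi_t$ is constant on $Q_s$. So $f$ differs from $c_s\varphi_s$ by a constant on $Q_s$, and hence it contains $F_s$.

2. Let $\Phi(z)=\frac12+\pi^{-1/2}\int_0^ze^{-t^2}\,dt$. This entire function increases from $0$ to $1$ on $\R$. It tends to $0$ when the real part of $z$ tends to $-\infty$ and the imaginary part stays bounded.

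Let $\psi_s$ be obtained by substituting $\Phi(\mu_s(x_i-t+\frac12))$ for $T_{i,t}$ in $P_{F_s}$, where $\mu_s>0$ is so large that $|\psi_s-F_s|<\frac14$ on $\Gamma_s$. The function $\psi_s$ is entire. On $\R^{n+1}$ it is non-negative, bounded and order-preserving. Write $\mathbf 1=(1,\dots,1)$. As $c\to+\infty$, the functions $\psi_s(x-c\mathbf 1)$ tend to $0$ uniformly on compact subsets of $\mathbb C^{n+1}$.

Put $f_0(x)=\sum_i\Phi(x_i)$ and $f_s(x)=f_{s-1}(x)+\psi_s(x-c_s\mathbf 1)$, where $c_s$ is chosen so large that:
\begin{itemize}
\item $f_{s-1}$ varies by less than $\frac14$ on $c_s\mathbf 1+\Gamma_s$, which is possible because $f_{s-1}$ is bounded and order-preserving on $\R^{n+1}$;
\item $|\psi_s(x-c_s\mathbf 1)|<2^{-s-3}$ on the polydisc of radius $s$ and on the grids $c_t\mathbf 1+\Gamma_t$ with $t<s$.
\end{itemize}
The limit $f$ of the $f_s$ is entire. Its first partial derivatives are positive on $\R^{n+1}$, because those of $f_0$ are positive and $f-f_0$ is order-preserving. If $F_s(a)<F_s(b)$, then $\psi_s(b)-\psi_s(a)>\frac12$, and so
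\[
f(c_s\mathbf 1+b)-f(c_s\mathbf 1+a)>\tfrac12-\tfrac14-\sum_{t>s}2^{-t-3}>0.
\]
Thus $f$ contains $F_s$.
\end{proof}

\begin{remark}
Theorem~\ref{t:smooth} shows that the finitary operations of the variety dual to compact ordered spaces in \cite{Abb} are not generated by operations of bounded finite arity. For compact Hausdorff spaces the corresponding operations are all the continuous functions $[0,1]^k\to[0,1]$, and by the Kolmogorov--Arnold theorem these are generated by the binary ones.
\end{remark}

\subsection{Generic functions and approximation}

\begin{theorem}\label{t:generic}
In the space of continuous order-preserving functions $[0,1]^{n+1}\to[0,1]$, with the uniform metric, the functions that are not an $n$-ary superposition on any non-empty open box form a comeagre set.
\end{theorem}
\begin{proof}
For a non-empty open box $B\subseteq[0,1]^{n+1}$ with rational vertices and for $s\geq1$, let $O_{B,s}$ be the set of functions whose restriction to $B$ contains $F_s$. This set is open, because, for a fixed embedding, containing $F_s$ amounts to finitely many strict inequalities.

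To see that it is dense, let $f$ be in the space and let $0<\varepsilon<1$. Take a box $Q=\prod_i[a_i,b_i]\subseteq B$ with $0<b_i-a_i<\varepsilon$. Let $\kappa_i\colon[0,1]\to[0,1]$ be continuous, order-preserving, constant on $[a_i,b_i]$ and within $\varepsilon$ of the identity, and let $\kappa=\prod_i\kappa_i$. Let $\varphi$ be given by Lemma~\ref{l:interpolate} for $F_s$ and $Q$. Since $f\c\kappa$ is constant on $Q$, the function $(1-\varepsilon)(f\circ\kappa)+\varepsilon\varphi$ belongs to $O_{B,s}$. It tends to $f$ as $\varepsilon\to0$, by uniform continuity of $f$.

By Lemma~\ref{l:contains}, every function in the intersection of the countably many sets $O_{B,s}$ has the stated property.
\end{proof}

\begin{theorem}\label{t:approx}
For every $s$ there is a $C^\infty$ order-preserving function $\varphi\colon[0,1]^{n+2}\to[0,1]$ such that $\sup|\varphi-g|\geq\frac12$ for every real-valued $n$-ary superposition $g$ of size at most $s$.
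\end{theorem}
\begin{proof}
We may assume that $\Pi_s=(U,V)$ lies in a grid $[m]^{n+2}$. Apply Lemma~\ref{l:interpolate} to the characteristic function of the up-closure of $U$. We obtain a function $\varphi$ equal to $1$ on $e[U]$ and to $0$ on $e[V]$. If $\sup|\varphi-g|<\frac12$, then $\les_g$ separates this copy of $\Pi_s$, and so $\cost(g)>s$.
\end{proof}

\begin{remark}
In Theorem~\ref{t:approx}, the number $n+2$ cannot be lowered. Let $f\colon[0,1]^n\times[0,1]\to[0,1]$ be continuous and order-preserving, and let $r\geq1$. For $t\in[r]$, let $\theta_t(x)$ be the least $w$ with $f(x,w)\geq t/r$, or $2$ if there is none. Then $-\theta_t$ is order-preserving. The characteristic function of $\{(x,w)\mid w-\theta_t(x)\geq0\}$ is therefore an $n$-ary superposition of size $2$. The average of these $r$ functions has size at most $3r$, and it is within $1/r$ of $f$.
\end{remark}

\subsection{Operations on arbitrary chains}

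\begin{theorem}\label{t:chains}
A chain $C$ is finite if, and only if, every order-preserving operation $C^{n+1}\to C$ is an $n$-ary superposition.
\end{theorem}
\begin{proof}
Suppose that $C$ is finite and non-empty. For $t\in C$, let $\chi_t\colon C\to C$ take the greatest value of $C$ on $\{x\mid x\geq t\}$ and the least value elsewhere. Every order-preserving operation $f$ satisfies
\[
f(x)=\max_{p\in C^{n+1}}\min\{f(p),\chi_{p_1}(x_1),\dots,\chi_{p_{n+1}}(x_{n+1})\},
\]
and so it is a binary superposition.

Suppose that $C$ is infinite. Reversing the order does not affect the statement, so we may assume that $C$ contains a sequence $c_0<c_1<\cdots$. Let $L$ consist of the $c_j$ together with one upper bound of them, if there is any. There is an order-preserving retraction $\rho\colon C\to L$. It sends every upper bound of the sequence to the chosen one, and any other $x$ to the greatest $c_j\leq x$, or to $c_0$ if there is none.

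Choose integers $0\leq o_1<o_2<\cdots$ such that $o_{s+1}-o_s$ exceeds the sizes of the sides of $\Gamma_s$. For $a\in\Gamma_s$, give the point $(c_{o_s+a_i})_{i}$ the value $c_{o_s+F_s(a)}$. This defines an order-preserving partial function on $L^{n+1}$. Let $G(x)$ be the supremum in $L$ of $c_0$ and of the values at points below $x$. The supremum exists, because this set of values is finite unless $L$ has a greatest element. Then $G$ is an order-preserving extension of the partial function. Hence $x\mapsto G(\rho(x_1),\dots,\rho(x_{n+1}))$ contains every $F_s$, and Lemma~\ref{l:contains} applies.
\end{proof}

\subsection{Semantic cutting planes}

The problem of \cite{FHL16} arose from the following proof system. Its lines are linear inequalities with integer coefficients, in variables ranging over $\{0,1\}$. An \emph{inference of fan-in $n$} derives, from at most $n$ lines, any line that holds at every $0/1$ point satisfying them. A \emph{refutation} derives $1\leq0$.

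\begin{corollary}
For every $s$ there is a system of $n+6$ inequalities that is refuted by one inference of fan-in $n+6$, but has no refutation by at most $s$ inferences of fan-in $n$.
\end{corollary}
\begin{proof}
We use the interpolation argument of \cite{Pud97,FHL16}. Assume that $\Pi_s=(U,V)$ has integer coordinates. Take variables $\xi_u$ for $u\in U$ and $\eta_v$ for $v\in V$. The system consists of the four inequalities expressing $\sum_u\xi_u=1$ and $\sum_v\eta_v=1$, and of
\[
\textstyle\sum_uu_i\xi_u\leq\sum_vv_i\eta_v\qquad(i\in[n+2]).
\]
It has no $0/1$ solution, because $\Pi_s$ is a configuration.

Consider the points at which $\xi_u=\eta_v=1$, for one $u$ and one $v$, and all other variables are $0$. At these points each line reads $\alpha(u)\leq\beta(v)$, for some $\alpha\colon U\to\R$ and $\beta\colon V\to\R$. To each line of a refutation we attach a function $g\colon U\cup V\to\R$ with $g\geq\alpha$ on $U$ and $g\leq\beta$ on $V$.

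For the first four inequalities, and for any other line that holds at all these points, take the constant $\min\beta$. For the displayed inequalities, take the projections. For a line inferred from lines with data $\alpha_j,\beta_j,g_j$, put
\[
g(p)=\max\bigl(\{\min\beta\}\cup\{\alpha(u)\mid u\in U,\ \alpha_j(u)\leq g_j(p)\text{ for all }j\}\bigr).
\]
This is an order-preserving function of the $g_j(p)$, and $g\geq\alpha$ on $U$. If $v\in V$ and $\alpha_j(u)\leq g_j(v)$ for all $j$, then the premises hold at $(u,v)$, so $\alpha(u)\leq\beta(v)$. Hence $g\leq\beta$ on $V$.

The last line fails at all these points, so its function separates $\Pi_s$. The cost of this function is at most the number of inferences, which is therefore greater than $s$.
\end{proof}

\section{The number of operations on finite domains}\label{s:number}

\begin{notation}
Let $L_n(N)$ be the least $s$ such that, for every $m$, every order-preserving function $[N]\times[m]^n\to\R$ is an $n$-ary superposition of size at most $s$.
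\end{notation}

The following bisection argument is essentially that of \cite{HP18}. We include it in the form that we need.

\begin{proposition}\label{p:upper}
For every $d\geq0$ we have $L_n(2^d)\leq(n+2)d+n+1$.
\end{proposition}
\begin{proof}
Let $f$ be an order-preserving function of $(x,y)\in[2^d]\times[m]^n$. For $0\leq j\leq d$, split $[2^d]$ into $2^j$ consecutive blocks of equal length, and let $B_j(x)$ be the index of the block containing $x$. For $j<d$, let $\mu_j(x)$ be the last element of the left half of this block, and put $\mu_d(x)=x$. Consider the following functions, whose values are ordered lexicographically:
\[
E_{j,i}=(B_j(x),y_i),\qquad K_j=\bigl(B_j(x),f(\mu_j(x),y)\bigr),\qquad H_j=\bigl(B_j(x),f(x,y)\bigr).
\]
Each $E_{j,i}$ is an order-preserving function of $x$ and $y_i$. By Lemma~\ref{l:factor}, $K_j$ is an order-preserving function of $E_{j,1},\dots,E_{j,n}$. Moreover, $H_d=K_d$, and $H_0$ can be identified with $f$.

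We claim that ${\les_{H_{j+1}}}\cap{\les_{K_j}}\subseteq{\les_{H_j}}$ for $j<d$. Let $((x,y),(x',y'))$ belong to the left-hand side. If $B_j(x)\neq B_j(x')$, then $B_j(x)<B_j(x')$, and we are done. If $B_{j+1}(x)=B_{j+1}(x')$, then $f(x,y)\leq f(x',y')$. In the remaining case, $x$ and $x'$ lie in the left and in the right half of one block, respectively. Then
\[
f(x,y)\leq f(\mu_j(x),y)\leq f(\mu_j(x),y')\leq f(x',y').
\]
This proves the claim. So we need $n+1$ operations for each of $K_0,\dots,K_d$, and one for each of $H_{d-1},\dots,H_0$.
\end{proof}

\begin{theorem}\label{t:bounds}
For $N\geq12n$ we have
\[
\lfloor\log_2\log_{12n}N\rfloor\ \leq\ L_n(N)\ \leq\ (n+2)\lceil\log_2N\rceil+n+1.
\]
\end{theorem}
\begin{proof}
The function $L_n$ is non-decreasing, because an order-preserving function on $[N]\times[m]^n$ extends to $[N']\times[m]^n$ for $N'\geq N$. The lower bound then follows from Corollary~\ref{c:F} and Lemma~\ref{l:cost}(\ref{i:size}), and the upper bound from Proposition~\ref{p:upper}.
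\end{proof}

\section{Conclusions}

We showed that the theorems of Sierpi\'nski and of Kolmogorov and Arnold have no order-preserving analogue. On every infinite chain, each additional variable gives order-preserving operations that cannot be composed from those of smaller arity. The obstruction is finite and combinatorial, and it persists for smooth and for entire functions.

Two questions remain. The first is the order of growth of $L_n(N)$, which we have only placed between $\log\log N$ and $\log N$. The second concerns the compact cube, on which our smooth counterexample has vanishing gradient at some points. Is every smooth function on $[0,1]^3$ with strictly positive first partial derivatives a binary superposition?

\end{document}
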